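\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\len}{\mathfrak{l}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\ttA}{\mathtt{A}}
\newcommand{\ttE}{\mathtt{E}}
\newcommand{\ttJ}{\mathtt{J}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
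\newcommand{\oD}{\overline{\Delta}}

\begin{document}
\title{Universality of highest weight modules, two-sided ideals and
subquotients of the category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every projective scheme over $\Q$ is the moduli scheme of
the quotients, with a fixed formal character, of the dominant Verma module
for some $\fsl_n$. It then also parametrizes the two-sided ideals of
$U(\fsl_n)$ with trivial central character and fixed composition
multiplicities. We also prove that the finite Serre subquotients of the
graded BGG category $\cO$ are precisely the categories of representations
of acyclic quivers with rational relations.
\end{abstract}

\section{Introduction and preliminaries}\label{s1}

Throughout, $\fg$ is a complex semi-simple Lie algebra with a chosen
triangular decomposition. Its Weyl group $\bfW$ has identity $e$, length
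function $\len$ and Bruhat order $\leq$. We identify the principal block
$\cO_0$ of the BGG category $\cO$ with $\ttA\mathrm{-mod}$, where $\ttA$
is a basic finite-dimensional algebra with primitive idempotents $1_w$,
$w\in\bfW$ (see \cite{Hu} for background). We write:
\begin{itemize}
\item $L(w)$ and $\Delta(w)$ for the simple module and the Verma module of
highest weight $w\cdot 0$; in particular, $\Delta(e)=\ttA 1_e$;
\item $M(w)=1_wM$ for an $\ttA$-module $M$, so that
$\dim M(w)=[M:L(w)]$;
\item $D(w)$ for the indecomposable Soergel module over the coinvariant
algebra $\bfC$, graded symmetrically about zero;
\item $P_{x,w}$ for the Kazhdan-Lusztig (KL-) polynomial,
$h_{x,w}=v^{\len(w)-\len(x)}P_{x,w}(v^{-2})$, and $\mu(x,w)=\mu(w,x)$ for
the coefficient of $v$ in $h_{x,w}+h_{w,x}$.
\end{itemize}
By \cite{So}, $1_w\ttA 1_x=\Hom_{\bfC}(D(x),D(w))$, and this gives $\ttA$
its natural grading. The same holds for the split form of $\fg$ over $\Q$.
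We will use the following standard facts, see \cite{BGS,Hu,KL,So}.
\begin{enumerate}[(F1)]
\item $\ttA$ is generated by $\ttA_0=\bigoplus_w\C 1_w$ and $\ttA_1$, and
$\dim 1_w\ttA_1 1_x=\mu(x,w)$.
\item If the top of $\Delta(x)$ is in degree $0$, then $\Delta(x)(w)$ has
graded dimension $h_{x,w}$. The graded dimension of $1_w\ttA 1_x$ is
$\sum_u h_{u,x}h_{u,w}$.
\item $\Delta(x)$ is the submodule of $\Delta(e)$ generated by the line
$\Delta(e)(x)_{\len(x)}$, and $\Delta(w)\subset\Delta(x)$ if and only if
$x\leq w$.
\item If $x<w$, $\mu(x,w)\neq 0$ and $\len(w)-\len(x)>1$, then each left
(right) descent of $w$ is a left (right) descent of $x$.
\end{enumerate}

Homologically, $\ttA$ is very well behaved. It is Koszul and Koszul
self-dual, \cite{So}. Its singular and parabolic relatives are Koszul too,
\cite{BGS,Ba}, and Mazorchuk gave algebraic proofs of this in \cite{Ma}
by means of linear complexes of tilting modules. As a result, the
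KL-combinatorics controls the resolutions of simple and Verma modules.
The last section of \cite{Ma} extends part of this control to other
algebras, obtained from $\ttA$ by passing to centralizer subalgebras and
to quotients by idempotent ideals. In categorical terms, these describe
Serre subquotients of $\cO_0$. One would like to know how much of the
good behaviour of $\cO_0$ survives in an arbitrary Serre subquotient.

An older problem of the same kind is to describe all submodules of a
Verma module, that is, all highest weight modules. It goes back to
\cite{Ve} and to the discovery in \cite{BGG} that such submodules need
not be sums of Verma modules. By \cite{BG,Jo}, for $\Delta(e)$ it is
equivalent to describing the two-sided ideals of $U(\fg)$ with trivial
central character. The primitive ideals are governed by KL-cells, and
other distinguished submodules also have a combinatorial description, see
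for example \cite{KMM}.

In this paper we determine which moduli spaces arise in the second
problem, and which algebras arise in the graded version of the first.
In both cases the only restrictions are the obvious ones.
In Section~\ref{s4} we show that the moduli schemes of quotients of
$\Delta(e)$ with a fixed character are exactly the projective schemes
defined over $\Q$ (Theorem~\ref{t4}). This is an isomorphism with the
whole moduli scheme, including its non-reduced structure. In
Section~\ref{s5} we show that the Serre subquotients of the graded
category $\cO_0$ with finitely many simple objects are exactly the
categories of representations of finite acyclic quivers with rational
relations (Theorem~\ref{t5}). Both theorems hold inside each of the four
classical series. We have not been able to classify the Serre subquotients
of the ungraded category; for these we only obtain Corollary~\ref{c52}.

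The closest earlier result about $\cO$ that we know is the theorem of
Polo, \cite{Po}: every polynomial with non-negative integer coefficients
and constant term $1$ is a KL-polynomial of some symmetric group. It
concerns the dimensions of the spaces $\Delta(x)(w)_i$, whereas our
results concern the maps between them. The quiver and relations of $\ttA$
were studied in \cite{St,Vy}, and almost all blocks of $\cO$ are known to
be wild, \cite{BKM,FNP}. If one is free to choose both the algebra and the
module, then every projective variety is a variety of submodules, by work
of Huisgen-Zimmermann, Hille and Reineke, see \cite{HZ,Re}. For a given
algebra this does not follow from wildness, even if the module may vary,
\cite{Ri}. In Theorem~\ref{t4} the module is prescribed as well, and only
the rank and the character are at our disposal. Statements of this type
are often called Murphy's laws, following \cite{Va}.

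The proofs have two ingredients:
\begin{itemize}
\item a two-dimensional multiplicity space in the dominant Verma module
for $\fsl_5$, in which three other simple subquotients single out three
distinct lines (Section~\ref{s2});
\item a way of imposing arbitrary rational linear relations on a tensor
power of this space, using only tensor products of the three lines
(Section~\ref{s3}).
\end{itemize}
Each such tensor product is attached to one simple module for
$\fsl_5^{\oplus N}$. It can therefore be factored out by forbidding that
simple module, which is a condition on the character alone.

\section{A subquotient of the dominant Verma module for $\fsl_5$}\label{s2}

In this section $\fg=\fsl_5$, with simple reflections $s_1,\dots,s_4$.
Let $\Sigma\subset\bfW$ consist of the five elements
\begin{gather*}
z=s_3s_2,\qquad y=s_3s_2s_4s_1s_3s_2,\\
c_0=s_3s_4s_2,\qquad c_1=s_3s_1s_2,\qquad c_2=s_3s_2s_3.
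\end{gather*}
Set $\lambda(z)=0$, $\lambda(c_i)=1$ and $\lambda(y)=2$. Consider the
quiver with vertex set $\Sigma$ and six arrows $z\to c_i\to y$, and let
$v_i$ be the path from $z$ to $y$ through $c_i$. Let $\Gamma$ be its path
algebra modulo the relation
\begin{equation}\label{rel}
v_2=v_1-v_0.
\end{equation}
We write $\Gamma(u,w)$ for the span of the paths from $u$ to $w$. The
space $V=\Gamma(z,y)$ has basis $v_0,v_1$, and all other $\Gamma(u,w)$
have dimension at most one. Let $T$ be the projective $\Gamma$-module
with $T(w)=\Gamma(z,w)$.

Let $r=s_1s_2s_3s_4s_3s_2s_1$, and put
\begin{gather*}
F=\{w\notin\Sigma\,:\,\len(w)=3\}\cup
\{w\,:\,\len(w)\geq 6,\ w\neq y,\ w\neq r\},\\
U_F=\sum_{w\in F}\ttA\cdot\Delta(e)(w),\qquad \oD=\Delta(e)/U_F.
\end{gather*}
The following statement contains all the information about $\fsl_5$ that
we will need.

\begin{theorem}\label{t2}
\begin{enumerate}[(i)]
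\item\label{t2.1} For $u,w\in\Sigma$ we have $1_w\ttA_i1_u=0$ if
$i<\lambda(w)-\lambda(u)$. The spaces
$1_w\ttA_{\lambda(w)-\lambda(u)}1_u$ span an algebra isomorphic to
$\Gamma$.
\item\label{t2.2} For $w\in\Sigma$ the space $\oD(w)$ is concentrated in
degree $2+\lambda(w)$. The sum $\bigoplus_{w\in\Sigma}\oD(w)$ is an
$\ttA$-submodule of $\oD$, and as a $\Gamma$-module it is isomorphic
to $T$.
\end{enumerate}
\end{theorem}

We begin with some combinatorics of $S_5$.

\begin{lemma}\label{l21}
\begin{enumerate}[(i)]
\item\label{l21.1} If $\len(w)\leq 3$, then $P_{e,w}=1$.
\item\label{l21.2} $P_{x,y}=1+2q$ for $x\leq z$, and $P_{c_i,y}=1+q$.
\item\label{l21.3} If $\len(w)\geq 6$ and $w\neq r$, then $h_{e,w}$ is
divisible by $v^4$.
\item\label{l21.4} The elements of length $3$ with left descent $s_3$ and
right descent $s_2$ are $c_0,c_1,c_2$. The elements whose only left
descent is $s_3$ and whose only right descent is $s_2$ are $z$ and $y$.
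\item\label{l21.5} If $\len(w)\geq 4$, then $w>x$ for some $x\notin\Sigma$
of length $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three claims can be read from the tables \cite{Go}, or checked
as follows. An element of length at most $3$ is a product of distinct
simple reflections or the longest element of a parabolic subgroup. This
gives \eqref{l21.1}. The permutation $y$ avoids $321$, so by \cite{BW} its
KL-basis element is the product of the six generators given by its reduced
word. Expanding this product gives \eqref{l21.2}.

By \cite[Section~1]{Lu}, the lowest degree in $h_{e,w}$ is at least
Lusztig's $\mathbf{a}(w)$, with equality only for involutions. If
$\mathbf{a}(w)\leq 2$, then $w$ avoids $321$, so $\len(w)\geq 6$ forces
$w=y^{\pm 1}$ and $h_{e,w}=2v^4+v^6$. The involutions with
$\mathbf{a}(w)=3$ are the six transpositions $(i,j)$ with $j-i\geq 2$, and
only $r=(1,5)$ has length greater than $5$. This proves \eqref{l21.3}.

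The first part of \eqref{l21.4} is a direct check. The elements in the
second part correspond to the rectangular partitions inside the
$2\times 3$ box whose corner is labelled $s_3$. These are $1\times 2$ and
$2\times 3$.

For \eqref{l21.5} we may assume $\len(w)=4$. The reduced words of the
$c_i$ are $342$, $324$, $312$, $132$, $323$ and $232$. The only reduced
words of length $4$ which both start and end with one of these are $1324$,
$1323$ and $2324$. They contain the subwords $124$, $123$ and $234$
respectively.
\end{proof}

By (F1), (F2) and Lemma~\ref{l21}\eqref{l21.2}, the spaces
$1_{c_i}\ttA_11_z$ and $1_y\ttA_11_{c_i}$ are one-dimensional, and
$1_y\ttA 1_z$ has graded dimension $(2v^2+v^4)(1+v^2)^2$.

\begin{proposition}\label{p22}
The products $1_y\ttA_11_{c_i}\ttA_11_z$, $i=0,1,2$, are three distinct
lines in the plane $1_y\ttA_21_z$.
\end{proposition}

\begin{proof}
Let $B(i_1\dots i_k)=\bfC\otimes_{\bfC^{s_{i_k}}}\cdots\otimes_{\bfC^{s_{i_2}}}
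\bfC\otimes_{\bfC^{s_{i_1}}}\C$ be the Bott-Samelson module, graded
symmetrically. Then $D(z)=B(32)$, $D(c_0)=B(342)$, $D(c_1)=B(312)$ and
$D(y)=B(324132)$. We use three standard types of maps, see \cite{EK}.
\begin{itemize}
\item {\em Inserting} a letter $i$ is induced by
$1\mapsto\alpha_i\otimes 1+1\otimes\alpha_i$, where $\alpha_i$ is the
simple root. It is injective and has degree $1$.
\item {\em Doubling} a letter is induced by
$f\otimes g\mapsto f\otimes 1\otimes g$. It has degree $-1$.
\item {\em Swapping} adjacent letters $i,j$ with $|i-j|>1$ is an
isomorphism of degree $0$. It identifies the insertions of $i$ on the two
sides of $j$.
\end{itemize}
Let $\psi:B(3232)\to B(324132)$ insert the letters $4$ and $1$. We define
three maps $\iota_0,\iota_1,\iota_2:B(32)\to B(3232)$ of degree $0$.

The map $\iota_0$ doubles the letter $2$ and inserts $3$ between the two
copies. The map $\iota_1$ doubles $3$ and inserts $2$ between the two
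copies. Then $\psi\iota_0$ and $\psi\iota_1$ factor as
\begin{gather*}
B(32)\to B(342)\to B(342132)\cong B(324132),\\
B(32)\to B(312)\to B(324312)\cong B(324132)
\end{gather*}
respectively, where all arrows have degree $1$. Further,
\begin{displaymath}
B(3232)\cong D(z)\oplus D(c_2)\langle 1\rangle\oplus
D(c_2)\langle -1\rangle.
\end{displaymath}
Let $\iota_2$ be a non-zero map $D(z)\to D(c_2)$ of degree $1$, followed
by the split inclusion of $D(c_2)$ of degree $-1$. Thus $\psi\iota_i$ lies
in $1_y\ttA_11_{c_i}\ttA_11_z$ for each $i$. As $\psi$ is injective, it
remains to show that the $\iota_i$ are non-zero and pairwise
non-proportional.

Both $\iota_0$ and $\iota_1$ are split injections. Indeed, if we remove
the inserted letter by multiplication and then merge the doubled letter
by the Demazure operator, we get a non-zero multiple of the identity,
because $\partial_2(\alpha_3)=\partial_3(\alpha_2)=-1$. The map $\iota_2$
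is non-zero, and it is not split since it factors through $D(c_2)$.
Finally, $B(3232)$ is a free module over its subalgebra $B(32)$, with
basis the square-free monomials in the two simple roots placed in the
tensor factors of the third and the fourth letter. The element
$\iota_1(1)$ lies in this subalgebra. The element $\iota_0(1)$ does not,
as it involves the first of these two roots with coefficient $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}.]
By Proposition~\ref{p22} the six arrows can be rescaled so that
\eqref{rel} holds. Together with (F1) and the dimensions found above,
this gives \eqref{t2.1}.

By Lemma~\ref{l21}\eqref{l21.5} and (F3), we have
\begin{equation}\label{e2}
\Delta(w)\subset U_F\quad\text{whenever }\len(w)\geq 4.
\end{equation}
By Lemma~\ref{l21}\eqref{l21.1} and \eqref{l21.3}, the generators of
$U_F$ have degree at least $3$, and those of degree $3$ belong to the
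elements $w\notin\Sigma$ of length $3$. For such $w$ we have $\mu(w,y)=0$
by (F4) and Lemma~\ref{l21}\eqref{l21.4}. Hence $U_F$ meets
$\Delta(e)(w)_{2+\lambda(w)}$ trivially for every $w\in\Sigma$. The only
other non-zero component of $\Delta(e)$ at a vertex of $\Sigma$ is
$\Delta(e)(y)_6$, and it lies in $U_F$ by \eqref{e2}. This proves the
first claim of \eqref{t2.2}.

The submodule $\Delta(z)$ has the same multiplicities at $\Sigma$ as
$\Delta(e)$. So the map $\ttA 1_z\twoheadrightarrow\Delta(z)\to\oD$
induces surjections $T(w)\to\oD(w)$ for $w\in\Sigma$. They are bijective
by a dimension count.

By (F1) it remains to show that $1_w\ttA_1\oD(x)=0$ for $x\in\Sigma$ and
$w\notin\Sigma$. This space lies in the image of $\Delta(z)(w)$, so we may
assume that $w>z$ and $w\notin F$. Then either $\len(w)\in\{4,5\}$ or
$w=r$. In both cases $\mu(z,w)=0$ by (F4) and
Lemma~\ref{l21}\eqref{l21.4}. If $\len(w)\in\{4,5\}$, it follows that
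$P_{z,w}=1$. Then $\Delta(z)(w)$ is spanned by the generator of
$\Delta(w)$, and \eqref{e2} applies. If $w=r$, then $\mu(c_i,r)=0$ by
parity, and $\mu(y,r)=0$ because $y\not\leq r$. So
$1_r\ttA_11_x=0$ for all $x\in\Sigma$, which completes the proof.
\end{proof}

From now on we write $\fg_N=\fsl_5^{\oplus N}$. The algebra $\ttA$ and the
module $\Delta(e)$ for $\fg_N$ are the $N$-th tensor powers of those for
$\fsl_5$. The algebra $\Gamma^{\otimes N}$ has vertex set $\Sigma^N$. We
call $\fg$ {\em $N$-large} if $\fg_N$ is the semi-simple part of a Levi
subalgebra of $\fg$. For example, $\fsl_n$ is $N$-large for $n\geq 5N$,
and so is every classical simple Lie algebra of rank at least $5N$.

\section{Linear relations via decomposable tensors}\label{s3}

For a word $\sigma\in\{0,1,2\}^m$ put
\begin{displaymath}
v_\sigma=v_{\sigma_1}\otimes\dots\otimes v_{\sigma_m}\in V^{\otimes m},
\qquad c_\sigma=(c_{\sigma_1},\dots,c_{\sigma_m})\in\Sigma^m.
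\end{displaymath}
Thus $v_\sigma$ is the path from $z^m$ to $y^m$ through $c_\sigma$. A word
is {\em binary} if it does not contain the letter $2$. The binary words
index a basis of $V^{\otimes m}$. A subspace is {\em rational} if it is
spanned by rational combinations of this basis.

\begin{proposition}\label{p3}
Let $E\subset V^{\otimes m}$ be a rational subspace. Then there are
$p\geq 1$ and a set $\cR\subset\{0,1,2\}^{m+p}$ such that no word in $\cR$
ends with $0^p$, and the map $u\mapsto u\otimes v_0^{\otimes p}$ induces an
isomorphism
\begin{displaymath}
V^{\otimes m}/E\;\cong\;
V^{\otimes(m+p)}/\langle v_\sigma\,:\,\sigma\in\cR\rangle.
\end{displaymath}
\end{proposition}

\begin{proof}
View the binary words as the vertices of a cube. By \eqref{rel}, a word
with exactly one letter $2$ gives the difference of the two ends of an
edge. We will use such words to move basis vectors along paths in the
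cube, and words with many letters $2$ to add them up.

After clearing denominators and repeating terms, $E$ is spanned by
finitely many vectors
\begin{displaymath}
e_j=\sum_{t\in I_j}\varepsilon_tv_{u_t},\qquad j\in J,
\end{displaymath}
where the $I_j$ are disjoint finite sets, $\varepsilon_t=\pm 1$, and the
$u_t$ are binary words. Let $I=\bigcup_jI_j$, and choose $k\geq 1$ with
$2^{k-1}\geq|I|$. Half of the coefficients of $v_2^{\otimes k}$ are $1$
and half are $-1$. So there are distinct binary words $\kappa_t$,
$t\in I$, of length $k$ such that $v_{\kappa_t}$ has coefficient
$\varepsilon_t$ in $v_2^{\otimes k}$.

Put $p=k+|I|+|J|$. Write the words of length $m+p$ as $(u;\kappa;f;g)$,
where the positions of $f$ and $g$ are indexed by $I$ and $J$. Let
$\delta_t$ and $\delta_j$ denote the binary words with a single $1$ in the
indicated position. For $t\in I_j$ choose a path $\gamma_t$ without
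self-intersections along the edges of the cube, from $(u_t;0;0;0)$ to
$(0;\kappa_t;0;\delta_j)$, all of whose inner vertices have $f=\delta_t$.
Two of these paths can meet only in their initial vertices. Let $\cR$
consist of:
\begin{enumerate}[(a)]
\item the words which correspond to the edges of the paths $\gamma_t$;
\item the binary words which do not end with $0^p$ and lie on no
$\gamma_t$;
\item the words $(0;2^k;0;\delta_j)$, $j\in J$, where $2^k$ stands for $k$
letters $2$.
\end{enumerate}
None of them ends with $0^p$. The map $u\mapsto u\otimes v_0^{\otimes p}$
identifies $V^{\otimes m}$ with the quotient of $V^{\otimes(m+p)}$ by the
vectors from (a) and (b). Under this identification the vector of the
binary word $(0;\kappa;0;\delta_j)$ becomes $v_{u_t}$ if $\kappa=\kappa_t$
with $t\in I_j$, and becomes zero otherwise. Hence the $j$-th vector from
(c) becomes $e_j$, and the claim follows.
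\end{proof}

\section{Moduli of highest weight modules\\ and of two-sided ideals}\label{s4}

Let $M$ be a finite-dimensional module over a basic algebra and $d$ a
dimension vector. Recall that the quiver Grassmannian $\Gr_d(M)$ is a
projective scheme. Its points over a commutative ring $R$ are the
$R$-linear submodules $U\subset R\otimes M$ such that each $U(w)$ is a
direct summand of $R\otimes M(w)$ of rank $d(w)$. For
$\chi=\ch\Delta(e)-\sum_wd(w)\ch L(w)$ we put
\begin{displaymath}
\cM_\fg(\chi)=\Gr_d(\Delta(e)).
\end{displaymath}

This scheme can be described without mentioning $\ttA$. The equivalence
$\cO_0\cong\ttA\mathrm{-mod}$ extends to direct limits, and the weight
space $M_\nu$ is naturally isomorphic to
$\bigoplus_wM(w)^{\oplus\dim L(w)_\nu}$. So the $R$-points of
$\cM_\fg(\chi)$ are the $R$-linear quotients of the $\fg$-module
$R\otimes\Delta(e)$ whose weight spaces are projective over $R$, with
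ranks given by $\chi$. Such a quotient determines its kernel, since its
weight space of weight $0$ is free of rank one. Thus $\cM_\fg(\chi)$ is the
moduli scheme of highest weight modules with highest weight $0$ and
character $\chi$. Our first main result is the following.

\begin{theorem}\label{t4}
Let $X$ be a projective scheme over $\Q$. Then there is $N$ such that for
every $N$-large $\fg$ there is a character $\chi$ with
$\cM_\fg(\chi)\cong X_\C$, and this isomorphism is defined over $\Q$.
Conversely, every $\cM_\fg(\chi)$ is a projective scheme defined
over $\Q$.
\end{theorem}

The converse is clear from the definition. We reduce the first claim to a
question about $\Gamma^{\otimes N}$ in two steps. We will often use that
a direct summand of a finitely generated projective $R$-module which is
contained in another summand of the same rank is equal to it.

\begin{lemma}\label{l41}
If $\fg$ is $N$-large, then every $\cM_{\fg_N}(\chi)$ is isomorphic to
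some $\cM_\fg(\chi')$.
\end{lemma}

\begin{proof}
Choose a standard parabolic subalgebra whose Levi factor has semi-simple
part $\fg_N$, and let $\mathfrak{u}_-$ be the opposite nilradical. Then
$\Delta(e)=U(\mathfrak{u}_-)\otimes\Delta'$, where $\Delta'$ is the
dominant Verma module for $\fg_N$. Moreover, $\Delta'$ is a sum of weight
spaces of $\Delta(e)$. Put $\chi'=\chi\cdot\ch U(\mathfrak{u}_-)$.
Parabolic induction $U'\mapsto U(\mathfrak{u}_-)\otimes U'$ maps
$\cM_{\fg_N}(\chi)$ to $\cM_\fg(\chi')$. Conversely, let $U$ be an
$R$-point of $\cM_\fg(\chi')$. Then $U'=U\cap(R\otimes\Delta')$ is an
$R$-point of $\cM_{\fg_N}(\chi)$. The submodule
$U(\mathfrak{u}_-)\otimes U'$ of $U$ has the same rank as $U$ in each
weight, and hence equals $U$. So the two constructions are mutually
inverse.
\end{proof}

For $K\subset\Sigma^N$ let $Q_K$ be the quotient of the
$\Gamma^{\otimes N}$-module $T^{\otimes N}$ by the submodule generated by
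all $T^{\otimes N}(x)$, $x\in K$.

\begin{lemma}\label{l42}
Let $K\subset\Sigma^N$, and let $d$ be a dimension vector on $\Sigma^N$
which vanishes on $K$. Then $\Gr_d(Q_K)\cong\cM_{\fg_N}(\chi)$ for some
$\chi$.
\end{lemma}

\begin{proof}
Let $K'$ consist of $K$ and all tuples $(e,\dots,e,w,e,\dots,e)$ with
$w\in F$. Let $U_0\subset\Delta(e)$ be generated by all $\Delta(e)(x)$,
$x\in K'$. Then $\Delta(e)/U_0$ is the quotient of $\oD^{\otimes N}$ by
the submodule generated by its components at $K$. By
Theorem~\ref{t2}\eqref{t2.2}, the components of $\Delta(e)/U_0$ at
$\Sigma^N$ form an $\ttA$-submodule, which is isomorphic to $Q_K$ over
$\Gamma^{\otimes N}$. In each tensor factor, the spaces $1_w\ttA_i1_u$
which are not part of $\Gamma$ annihilate $T$. Hence the $\ttA$-submodules
and the $\Gamma^{\otimes N}$-submodules of $R\otimes Q_K$ are the same.

Extend $d$ by zero and let $d'$ be the sum of $d$ and the dimension vector
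of $U_0$. An $R$-point $U$ of $\Gr_{d'}(\Delta(e))$ has full rank at every
$x\in K'$, so it contains $R\otimes U_0$. The quotient $U/(R\otimes U_0)$
has ranks $d$, so it is contained in $R\otimes Q_K$. This gives
$\Gr_{d'}(\Delta(e))\cong\Gr_d(Q_K)$.
\end{proof}

It remains to choose $K$ and $d$. As in \cite{Re}, we describe $X$ by a
rank one condition together with linear equations, and impose the two on
separate parts of the quiver.

\begin{proof}[Proof of Theorem~\ref{t4}.]
Using a Veronese embedding, we may assume that $X$ is cut out by rational
quadrics in the space $\PP=\PP(V^{\otimes m})$ of lines in $V^{\otimes m}$,
for some $m\geq 1$. Let $E\subset V^{\otimes m}\otimes V^{\otimes m}$ be
the space of symmetric tensors annihilated by these quadrics. The
antisymmetric bilinear forms generate the ideal of the diagonal in
$\PP\times\PP$. Hence, for the Segre embedding, we have an isomorphism of
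schemes
\begin{equation}\label{e4}
X_\C\cong(\PP\times\PP)\cap\PP(E).
\end{equation}
Apply Proposition~\ref{p3} to $E\subset V^{\otimes 2m}$ to get $p$ and
$\cR$, and put $N=3m+p$.

For $w\in\Sigma^m$ and $u\in\{c_0,y\}^p$ write
$[w,u]=(w;y^{2m};u)\in\Sigma^N$, and let $o=c_0^p$. Every path which
starts at a vertex of this form also ends at one. Let $K$ consist of:
\begin{enumerate}[(K1)]
\item for $1\leq j\leq m$ and $i=0,1,2$, the vertex with $c_i$ in
positions $j$ and $m+j$, and with $z$ elsewhere;
\item the vertices $(z^m;c_\sigma)$, $\sigma\in\cR$;
\item the vertices $[w,u]$ with $w\neq z^m$ and $u\neq o$.
\end{enumerate}
We first compute $Q=Q_K$ at the vertices $[w,o]$ and $[z^m,y^p]$.

No word in $\cR$ ends with $0^p$, so the only vertices of $K$ with a path
to $[w,o]$ are of type (K1). Grouping the positions $j$ and $m+j$, we get
\begin{displaymath}
Q([w,o])=H^{\otimes m}(w)\otimes V^{\otimes m},
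\end{displaymath}
where $H$ is the quotient of the $\Gamma$-module $T\otimes V$ by the
submodule generated by the three lines $T(c_i)\otimes v_i$. The vectors
$v_i\otimes v_i$ span the symmetric square of $V$, and therefore
\begin{displaymath}
H(z)=V,\qquad H(c_i)=V/\C v_i,\qquad H(y)={\textstyle\bigwedge^2}V.
\end{displaymath}
The paths to $y$ act by the wedge product. So for each $x\in\Sigma$ the
pairing $\Gamma(x,y)\otimes H(x)\to H(y)$ is perfect. Note also that
$Q([z^m,o])=V^{\otimes m}\otimes V^{\otimes m}$.

The only vertices of $K$ with a path to $[z^m,y^p]$ are those of type
(K2). Hence $Q([z^m,y^p])$ is the quotient of $V^{\otimes(2m+p)}$ by the
$v_\sigma$, $\sigma\in\cR$. For $u\in\{c_0,y\}^p$ the space of paths from
$[z^m,u]$ to $[z^m,y^p]$ is one-dimensional. Let $E_u\subset Q([z^m,u])$
be the kernel of the corresponding map. Then $E_{y^p}=0$, and $E_o=E$ by
Proposition~\ref{p3}.

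Define $d$ by
\begin{gather*}
d([z^m,o])=1,\qquad d([z^m,u])=\dim E_u\quad(u\neq o),\\
d([w,o])=\dim H^{\otimes m}(w)\quad(w\neq z^m),
\end{gather*}
and let $d$ vanish at all other vertices. Let $U$ be an $R$-point of
$\Gr_d(Q)$. It determines two direct summands of rank one,
\begin{displaymath}
\cL\subset R\otimes V^{\otimes m}\otimes V^{\otimes m}
\quad\text{and}\quad\cL'\subset R\otimes V^{\otimes m},
\end{displaymath}
by $U([z^m,o])=\cL$ and $U([y^m,o])=H^{\otimes m}(y^m)\otimes\cL'$. Since
the pairings above are perfect, the elements of $R\otimes Q([w,o])$ which
all paths to $[y^m,o]$ send into $U([y^m,o])$ form
$H^{\otimes m}(w)\otimes\cL'$. Also, $U([z^m,y^p])=0$ implies that
$U([z^m,u])\subset R\otimes E_u$. Comparing ranks, we obtain
\begin{equation}\label{e5}
U([w,o])=H^{\otimes m}(w)\otimes\cL'\ \ (w\neq z^m),\qquad
U([z^m,u])=R\otimes E_u\ \ (u\neq o),
\end{equation}
and at the remaining vertex we obtain
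\begin{equation}\label{e6}
\cL\subset V^{\otimes m}\otimes\cL',\qquad\cL\subset R\otimes E.
\end{equation}
Conversely, let $\cL$ and $\cL'$ satisfy \eqref{e6}. Then $\cL$ and the
spaces \eqref{e5} are stable under the arrows among the vertices $[w,o]$
and under the arrows among the vertices $[z^m,u]$. All other arrows from
these vertices end in (K3), where $Q$ vanishes. So we get an $R$-point of
$\Gr_d(Q)$.

The first inclusion in \eqref{e6} says that $\cL=\cL''\otimes_R\cL'$ for a
unique direct summand $\cL''\subset R\otimes V^{\otimes m}$ of rank one.
Hence the pairs satisfying \eqref{e6} are the $R$-points of the right-hand
side of \eqref{e4}, and $\Gr_d(Q)\cong X_\C$. Now apply Lemma~\ref{l42}
and Lemma~\ref{l41}. All maps used here and in Sections~\ref{s2} and
\ref{s3} are defined over $\Q$, so the resulting isomorphism is as well.
\end{proof}

Let $\mathtt{U}_\fg$ be the quotient of $U(\fg)$ by the ideal generated by
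the kernel of the trivial central character. By \cite{BG,Jo}, the map
$I\mapsto I\Delta(e)$ is a bijection from the two-sided ideals of
$\mathtt{U}_\fg$ to the submodules of $\Delta(e)$. It is induced by an
equivalence between $\cO_0$ and a category of Harish-Chandra bimodules.
So fixing the character of $\Delta(e)/I\Delta(e)$ is the same as fixing
the composition multiplicities of the bimodule $\mathtt{U}_\fg/I$. We
obtain:

\begin{corollary}\label{c41}
Let $X$ be a projective scheme over $\Q$, and let $\fg=\fsl_n$ with $n$
sufficiently large. Then one can prescribe composition multiplicities in
such a way that the two-sided ideals $I$ for which $\mathtt{U}_\fg/I$ has
these multiplicities are parametrized, via $I\mapsto I\Delta(e)$, by
$X(\C)$.
\end{corollary}

\begin{corollary}\label{c42}
\begin{enumerate}[(i)]
\item\label{c42.1} For every number field $k$ there are $n$ and $\chi$
with the following property. For a field $k'$ of characteristic zero, a
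highest weight module over $\fsl_n(k')$ with character $\chi$ exists if
and only if $k$ embeds into $k'$.
\item\label{c42.2} Let $Y$ be a scheme of finite type over $\Q$. Then the
completed local ring of $Y_\C$ at any closed point is the universal
deformation ring, in $\cO$, of a highest weight module over some $\fsl_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For \eqref{c42.1} take $X=\operatorname{Spec}k$. For \eqref{c42.2} let
$X$ be a projective closure of an affine chart of $Y$ which contains the
point. Let $M$ be a non-zero quotient of $\Delta(e)=\ttA 1_e$, and let
$\tilde{M}$ be a flat deformation of $M$ over a local Artinian
$\C$-algebra $R$. Then $\tilde{M}(e)$ is free of rank one, and it
generates $\tilde{M}$ by Nakayama's lemma. So $\tilde{M}$ is the quotient
of $R\otimes\Delta(e)$ by a unique submodule. Hence the deformation
functor of $M$ is pro-represented by the completed local ring of
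$\cM_\fg(\ch M)$ at $M$.
\end{proof}

\begin{remark}
{\rm One cannot replace $\fsl_5$ by $\fsl_4$. All KL-polynomials of $S_4$
have coefficients $0$ and $1$. So for $\fg=\fsl_4^{\oplus N}$ the $N$
gradings give a torus action on $\cM_\fg(\chi)$ with finitely many fixed
points. In particular, no elliptic curve occurs.}
\end{remark}

\section{Serre subquotients of the graded category $\cO$}\label{s5}

Let $\ttA\mathrm{-grmod}$ be the category of finite-dimensional graded
$\ttA$-modules. These are the representations of the category
$\mathcal{A}$ with objects $(w,i)\in\bfW\times\Z$, in which the morphisms
from $(u,i)$ to $(w,j)$ form $1_w\ttA_{j-i}1_u$. The objects of
$\mathcal{A}$ index the simple graded modules.

Let $\cS'\subset\cS$ be sets of objects with $\cS\setminus\cS'$ finite.
The corresponding {\em finite Serre subquotient} is the quotient of the
Serre subcategory generated by the simple modules from $\cS$ by the one
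generated by the simple modules from $\cS'$. It is the module category of
the algebra of all morphisms between the objects of $\cS\setminus\cS'$,
taken modulo the ideal generated by the morphisms which factor through
objects outside $\cS$.

We call an algebra {\em directed and rational} if it is the quotient of
the path algebra of a finite quiver without oriented cycles by an ideal
generated by rational combinations of non-trivial paths. Our second main
result is the following.

\begin{theorem}\label{t5}
Every finite Serre subquotient of $\ttA\mathrm{-grmod}$ is the module
category of a directed and rational algebra. Conversely, for every such
algebra $\Lambda$ there is $N$ such that $\Lambda\mathrm{-mod}$ is a
finite Serre subquotient of $\ttA\mathrm{-grmod}$ for every $N$-large
$\fg$.
\end{theorem}

We first prove the corresponding statement for $\Gamma^{\otimes N}$,
viewed as a category with set of objects $\Sigma^N$.

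\begin{proposition}\label{p5}
Let $\Lambda$ be directed and rational. Then there are $N$, vertices
$x_1,\dots,x_m\in\Sigma^N$ and a set $K\subset\Sigma^N$ not containing
them, such that $\Lambda$ is the algebra of morphisms between the $x_j$,
modulo the ideal generated by the morphisms which factor through $K$.
\end{proposition}

\begin{proof}
Number the vertices of $\Lambda$ by $1,\dots,m$ so that all arrows
increase the number. We may assume that $m\geq 2$.

We start by realizing a large path algebra. For each pair
$1\leq a<b\leq m$ take a block $B_{ab}$ of $n\geq 1$ positions. Let $x_j$
be the vertex whose entries in $B_{ab}$ are all equal to
\begin{equation}\label{e7}
z\ \text{ if }j\leq a,\qquad c_0\ \text{ if }a<j<b,\qquad
y\ \text{ if }j\geq b.
\end{equation}
Let $\ttE$ be the algebra of morphisms between the $x_j$, and let
$\ttE_{ik}$ be the space of morphisms from $x_i$ to $x_k$. Then
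$\ttE_{ik}=0$ for $i>k$ and $\ttE_{ii}=\C$. For $i<k$, say that $B_{ab}$
is {\em inside} $[i,k]$ if $i\leq a<b\leq k$. The space $\ttE_{ik}$ is the
tensor product of copies of $V$, one for each position in the blocks inside
$[i,k]$. So it has a basis of binary words on these blocks.

To compose a word from $i$ to $j$ with a word from $j$ to $k$, we join
them and fill the blocks $B_{ab}$ with $i\leq a<j<b\leq k$ with zeros.
Thus a word factors at $j$ if and only if it is zero on all these blocks,
and then the two factors are unique. It follows that $\ttE$ is the path
algebra of the quiver whose arrows are the words which do not factor.
There are at least $2^n-1$ arrows from $i$ to $k$, since a word which is
non-zero on $B_{ik}$ does not factor. So for large $n$ we can write
$\Lambda=\ttE/\ttJ$, where $\ttJ=\bigoplus_{i<k}\ttJ_{ik}$ is an ideal and
each $\ttJ_{ik}\subset\ttE_{ik}$ is a rational subspace.

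Next we replace $\ttJ$ by an ideal generated by decomposable tensors.
Apply Proposition~\ref{p3} to $\ttJ_{ik}\subset\ttE_{ik}$ to get $p_{ik}$
and $\cR_{ik}$. Enlarge each block $B_{ik}$ by a set $B'_{ik}$ of $p_{ik}$
new positions, and extend the $x_j$ by the rule \eqref{e7}. Let $N$ be the
total number of positions. The new algebra $\ttE'$ of morphisms is a path
algebra for the same reason as before. Extending words by zeros identifies
$\ttE$ with the path algebra of a subquiver.

Call a new arrow from $i$ to $k$ {\em auxiliary} if it is zero on all
$B'_{ab}$ other than $B'_{ik}$, and {\em superfluous} otherwise. The words
from $i$ to $k$ which are zero on all $B'_{ab}$ other than $B'_{ik}$ span
$\ttE_{ik}\otimes V^{\otimes p_{ik}}$. This space is the direct sum of
$\ttE_{ik}$ and the span of the auxiliary arrows. By
Proposition~\ref{p3}, the span of the $v_\sigma$, $\sigma\in\cR_{ik}$, in
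it is equal to
\begin{equation}\label{e8}
\ttJ_{ik}+\langle\alpha-f_\alpha\,:\,\alpha\text{ an auxiliary arrow from }
i\text{ to }k\rangle
\end{equation}
for some $f_\alpha\in\ttE_{ik}$. Let $\cR'_{ik}$ consist of the words in
$\cR_{ik}$, extended by zeros, and the superfluous arrows from $i$ to $k$.
Let $\ttJ'\subset\ttE'$ be the ideal generated by all $v_\sigma$, where
$\sigma\in\cR'_{ik}$ and $i<k$. Then \eqref{e8} gives
$\ttE'/\ttJ'\cong\ttE/\ttJ=\Lambda$.

Finally, we attach a vertex $x_\sigma$ to each $\sigma\in\cR'_{ik}$. On
the enlarged blocks inside $[i,k]$ it is $c_\sigma$. On any other block
$B_{ab}$ its entries are $y$ if $b\leq i$, are $z$ if $a\geq k$, and are
$c_0$ otherwise. Let $K$ be the set of all $x_\sigma$.

The block $B_{i,i+1}$ shows that there is no path from $x_j$ to $x_\sigma$
for $j>i$. The block $B_{k-1,k}$ shows that there is no path from
$x_\sigma$ to $x_j$ for $j<k$. In particular, $K$ contains no $x_j$. The
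spaces of morphisms $x_i\to x_\sigma$ and $x_\sigma\to x_k$ are
one-dimensional, and their product is $\C v_\sigma$. In every position
where $x_i$ differs from $x_\sigma$, the entry of $x_i$ is $z$, and hence
so is the entry of each $x_j$ with $j\leq i$. Therefore every morphism
$x_j\to x_\sigma$ factors through $x_i$. Dually, every morphism
$x_\sigma\to x_j$ factors through $x_k$. So the morphisms between the
$x_j$ which factor through $x_\sigma$ span the ideal generated by
$v_\sigma$. Summing over $K$ we get $\ttJ'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}.]
The category $\mathcal{A}$ is defined over $\Q$. By (F1), its objects have
only scalar endomorphisms, and all non-zero morphisms between different
objects increase the second coordinate. This gives the first claim.

Let $\fg$ be $N$-large, so that $S_5^N$ is a parabolic subgroup of $\bfW$.
The linear forms invariant under this subgroup annihilate its
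Bott-Samelson modules. Hence the graded spaces of homomorphisms between
the $D(w)$, $w\in S_5^N$, are the same for $\fg$ and for $\fg_N$. They are
thus tensor products of $N$ such spaces for $\fsl_5$. Put
$\lambda(w)=\sum_j\lambda(w_j)$ for $w\in\Sigma^N$. By
Theorem~\ref{t2}\eqref{t2.1}, for $u,w\in\Sigma^N$ the space
$1_w\ttA 1_u$ lives in degrees at least $\lambda(w)-\lambda(u)$, and its
component of exactly this degree is $\Gamma^{\otimes N}(u,w)$. So
$w\mapsto(w,\lambda(w))$ identifies $\Gamma^{\otimes N}$ with a full
subcategory of $\mathcal{A}$. Now take $x_j$ and $K$ from
Proposition~\ref{p5}. Let $\cS$ be the complement of $K$ in
$\bfW\times\Z$, and let $\cS'=\cS\setminus\{x_1,\dots,x_m\}$. The
corresponding subquotient is $\Lambda\mathrm{-mod}$.
\end{proof}

By \cite[Theorem~3.2]{Ma}, the category of bounded linear complexes of
tilting modules in $\cO_0$ is equivalent to $\ttA\mathrm{-grmod}$. Hence:

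\begin{corollary}\label{c51}
As $\fg$ varies, the finite Serre subquotients of the categories of
bounded linear complexes of tilting modules in $\cO_0$ are exactly the
module categories of directed and rational algebras.
\end{corollary}

For the ungraded category we have the following weaker statement.

\begin{corollary}\label{c52}
For every directed and rational $\Lambda$ there is a Serre subquotient of
$\cO_0$, for some $\fsl_n$, whose basic algebra has a non-negative grading
with degree zero part $\Lambda$. In particular, $\Lambda$ is a retract of
this algebra.
\end{corollary}

\begin{proof}
In the notation above, let $f=\sum_j1_{x_j}$ and $g=\sum_{x\in K}1_x$, and
consider $f(\ttA/\ttA g\ttA)f$. For $u,w\in\Sigma^N$ give $1_w\ttA_i1_u$
the new degree $i-\lambda(w)+\lambda(u)$. This is a non-negative grading
on $(f+g)\ttA(f+g)$. So the degree zero part of $f\ttA g\ttA f$ is spanned
by products of elements of degree zero, and Proposition~\ref{p5} gives the
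claim.
\end{proof}

\begin{remark}
{\rm The algebra of an ungraded Serre subquotient of $\cO_0$ is defined
over $\Q$, is positively graded, and has a graded anti-involution fixing
the vertices. We do not know whether these conditions are also
sufficient.}
\end{remark}

\end{document}
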